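\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sV}{\mathsf V}
\newcommand{\sJ}{\mathsf J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamics at the critical surface]{Scattering and collapse at the critical surface for two component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent Gross--Pitaevskii system for a planar two-component condensate with attractive interactions and two prescribed masses. We prove that the critical surface $\beta=\gamma$ of the ground state problem is the exact dynamical threshold for arbitrary $L^2$ data. For $\beta<\gamma$ every solution is global and scatters. For $\beta=\gamma$ a solution that fails to scatter is a solitary wave or the pseudo-conformal image of one. As $\beta\nearrow\gamma$, the supremum of $\iint|u|^4$ is asymptotic to an explicit constant times $(\gamma-\beta)^{-1/2}$. The first two statements contain Dodson's theorems for the planar focusing cubic equation. The third appears to be new even for that equation.
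\end{abstract}

\maketitle

\section{Introduction and main results}

A Bose--Einstein condensate with attractive interactions collapses when it holds too many atoms. For a mixture of two species, the limit depends on three couplings and on two separately conserved particle numbers. Much of the mathematical work on such mixtures aims to locate this limit.

In Gross--Pitaevskii theory, a planar mixture is described by a $\C^2$-valued solution $u=(u_1,u_2)$ of
\begin{equation}\label{nls}
i\partial_tu+\Delta u+F(u)=0\ \text{ in }\R^2,\qquad F_j(u)=\big(a_j|u_j|^2+\beta|u_{3-j}|^2\big)u_j .
\end{equation}
Here $a_1,a_2>0$ are the intraspecies attractions and $\beta\ge0$ is the interspecies attraction. The flow conserves both masses $\|u_j\|_2^2$ and the energy
\[
E_\beta(u)=\|\nabla u\|_2^2-\int G(u),\qquad G(u)=\frac{a_1}2|u_1|^4+\frac{a_2}2|u_2|^4+\beta|u_1u_2|^2 .
\]
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$, and let $a^*=\|Q\|_2^2$. The sharp Gagliardo--Nirenberg inequality \cite{W} reads
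\begin{equation}\label{GN}
a^*\|f\|_4^4\le2\|\nabla f\|_2^2\|f\|_2^2 .
\end{equation}
Throughout, we fix $m_1,m_2>0$ with $a_jm_j<a^*$. A pair $v$, or a solution, is \emph{admissible} if $\|v_j\|_2^2\le m_j$ for $j=1,2$. Set
\begin{equation}\label{gamma}
\gamma:=\inf\Big\{\frac{E_0(v)}{\|v_1v_2\|_2^2}\ :\ v\in H^1\text{ admissible},\ v_1v_2\not\equiv0\Big\}.
\end{equation}
For $m_1=m_2=1$ this is the critical surface of Peng, Zeng, Zhang and Zhou \cite[Theorem 3.2 and the proof of Lemma 2.3]{PZZZ}. The closest earlier results are the following.
\begin{itemize}
\item In a trap, energy minimizers with unit masses exist for $0<\beta<\gamma$ and do not exist for $\beta>\gamma$ \cite{PZZZ}. This closed a gap left in \cite{BC,GZZ}. For displaced harmonic traps see also \cite{YT}.
\item For the single equation $i\partial_t\psi+\Delta\psi+|\psi|^2\psi=0$, all $L^2$ solutions of mass below $a^*$ scatter. This is due to Killip, Tao and Visan \cite{KTV} for radial data and to Dodson \cite{D1,D2} in general.
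\item At mass $a^*$, Merle \cite{M} classified the $H^1$ solutions that blow up in finite time, and Dodson \cite{D3} classified all $L^2$ solutions that do not scatter. See also \cite{Fan}.
\item Cheng, Guo, Hwang and Yoon \cite{CGHY} proved scattering for a system with permutation-symmetric couplings under a condition on the total mass.
\end{itemize}
These works do not say whether $\gamma$ governs the dynamics of the mixture. When $a_1\ne a_2$ and $m_1=m_2$, the optimizers of \eqref{gamma} have components of different shapes, and the problem does not reduce to the scalar one. In this paper we determine which admissible solutions scatter, up to and on the critical surface.

We need some notation. For a solution with maximal lifespan $(T^-,T^+)$, put $S_I(u)=\int_I\int|u|^4$ and $S(u)=S_{(T^-,T^+)}(u)$. The solution \emph{scatters forward} if $T^+=\infty$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. A \emph{ground state} is an admissible pair $\Phi$ of positive radial functions with $E_\gamma(\Phi)=0$ and $\|\nabla\Phi\|_2=1$. We will see that ground states exist and are finite in number. Let $\mathcal G$ be the group of unitary maps
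\[
(gv)_j(x)=e^{i\vartheta_j+i\xi\cdot x}\mu\,v_j(\mu(x-x_0)),\qquad \mu>0,\quad \xi,x_0\in\R^2,\quad\vartheta_j\in\R .
\]
For $\beta=\gamma$, the solution with data $g\Phi$ is the \emph{solitary wave}
\[
U_j(t,x)=e^{i\vartheta_j+i\xi\cdot x+i(\omega_j\mu^2-|\xi|^2)t}\mu\,\Phi_j(\mu(x-x_0-2\xi t)),
\]
where $\omega_1,\omega_2>0$ are the multipliers in \eqref{EL} below.

\begin{theorem}\label{T1}
If $0\le\beta<\gamma$, every admissible $L^2$ solution of \eqref{nls} is global and scatters in both time directions. Moreover
\[
S^*(\beta):=\sup\{S(u):u\text{ admissible}\}<\infty .
\]
If $\beta>\gamma$, some admissible solution blows up in finite time.
\end{theorem}

\begin{theorem}\label{T2}
Let $\beta=\gamma$, and let $u$ be an admissible $L^2$ solution that does not scatter forward. Then either $u$ is a solitary wave, or $T=T^+$ is finite and
\begin{equation}\label{pc}
u(t,x)=\frac1{T-t}\,e^{-\frac{i|x|^2}{4(T-t)}}\,U\Big(\frac1{T-t},\frac x{T-t}\Big)
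\end{equation}
for a solitary wave $U$.
\end{theorem}

\begin{theorem}\label{T3}
With the maximum taken over all ground states,
\[
\lim_{\beta\nearrow\gamma}\sqrt{\gamma-\beta}\;S^*(\beta)=\frac\pi2\,\max_\Phi\frac{\|\Phi\|_4^4\,\|x\Phi\|_2}{\|\Phi_1\Phi_2\|_2}.
\]
The limit is attained along solutions whose initial datum is a maximizing $\Phi$.
\end{theorem}

\begin{remark}
Take $m_1=m_2=1$ and $a_1=a_2=a$. Then $\gamma=a^*-a$, both components of $\Phi$ equal one rescaled copy of $Q$, and solutions with $u_1=u_2$ solve the single equation. Thus Theorems \ref{T1} and \ref{T2} contain the planar cases of \cite{D1,D3}, and Theorem \ref{T3} gives
\[
\sup_{\|\psi\|_2^2\le m}\ \iint_{\R\times\R^2}|\psi|^4\ \sim\ \frac{\pi a^*\|xQ\|_2}{\sqrt{a^*-m}}\qquad\text{as }m\nearrow a^* .
\]
We know of no earlier rate for this limit. The opposite limit $m\to0$ is treated in \cite{DMR}, and the analogous question for the energy-critical wave equation in \cite{DM}.
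\end{remark}

\begin{remark}
The lens transform $(\cos2t)^{-1}e^{-i|x|^2\tan(2t)/2}u(\frac12\tan 2t,x/\cos2t)$ turns \eqref{nls} into the system with the trap $|x|^2$, for $|t|<\pi/4$. So admissible trapped $L^2$ solutions are global when $\beta<\gamma$. When $\beta=\gamma$, those that blow up at $t=0$ from below are the transforms of \eqref{pc} with $T=0$.
\end{remark}

The overall scheme is Dodson's: reduction to compact solutions, long-time Strichartz estimates, and a frequency-localized Morawetz inequality with a slowly varying scale. Two steps are done differently.

First, all control of high frequencies comes from one recursive inequality, Proposition \ref{prop}, and no atomic function spaces are used. Its proof rests on a bilinear virial identity in the spirit of \cite{PV,D2}, and on bilinear norms with translations as in \cite{IT}.

Second, near a ground state we follow the linear part of the virial, as in \cite{MR,D3}, and correct it by a compact quadratic form supplied by the Hahn--Banach theorem. This gives a Riccati inequality with sharp constants directly in $L^2$. The only spectral input is coercivity of the linearized energy.

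We use the standard local theory \cite{Caz,KV}, whose proofs apply without change to $\C^2$-valued functions.
\begin{itemize}
\item The problem is locally well posed in $C_tL^2\cap L^4_{t,x}$, and small data have small $S$.
\item A solution scatters forward if and only if $S_{[t_0,T^+)}$ is finite.
\item On an interval where $S_I(u)$ is bounded, $u$ is stable in $L^\infty_tL^2\cap L^4_{t,x}$ under small changes of the data and of $\beta$, and under small forcing in $L^{4/3}_{t,x}$.
\item If the datum lies in $H^1$ and has finite variance, this persists, and $\frac{d^2}{dt^2}\|xu\|_2^2=8E_\beta(u)$.
\end{itemize}

Section \ref{s2} treats the ground states and Section \ref{s3} the high frequencies. Theorem \ref{T1} is proved in Section \ref{s4}. Section \ref{s5} studies the flow near a ground state, and Section \ref{s6} completes the proofs of Theorems \ref{T2} and \ref{T3}.

\section{Properties of ground states}\label{s2}

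We write $\ip\cdot\cdot$ for the real $L^2$ inner product and $\Lambda=1+x\cdot\nabla$. Let $\mathcal Z$ be the set of all $g\Phi$, with $g\in\mathcal G$ and $\Phi$ a ground state, and let $d(v)=\operatorname{dist}_{L^2}(v,\mathcal Z)$. The first lemma follows \cite[Lemma 2.3]{PZZZ}.

\begin{lemma}\label{var}
\begin{enumerate}
\item[(i)] We have $\gamma>0$, and the infimum in \eqref{gamma} is attained.
\item[(ii)] Let $0\le\beta\le\gamma$, and let $v\in H^1\setminus\{0\}$ be admissible with $E_\beta(v)\le0$. Then $\beta=\gamma$ and $v=g\Phi$ for a ground state $\Phi$, with $\xi=0$. Each $\Phi_j$ is a strictly decreasing Schwartz function of mass $m_j$, and
\begin{equation}\label{EL}
-\Delta\Phi_j+\omega_j\Phi_j=(a_j\Phi_j^2+\gamma\Phi_{3-j}^2)\Phi_j,\qquad\omega_j>0 .
\end{equation}
\item[(iii)] If $v_n$ are radial and admissible, $\|\nabla v_n\|_2=1$ and $E_\gamma(v_n)\to0$, then a subsequence converges in $H^1$ to a ground state, up to two phases.
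\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{GN}, $E_0(v)\ge c\|\nabla v\|_2^2$ for admissible $v$, so $\gamma>0$. By rearrangement and scaling, a minimizing sequence can be taken radial with $\|\nabla v_n\|_2=1$. It is precompact in $L^4$ \cite{St}, and $\|v_{n,1}v_{n,2}\|_2$ is bounded below. Its weak limit is therefore a minimizer.

In (ii) we have $v_1v_2\not\equiv0$, hence $\beta=\gamma$ and $E_\gamma(v)=0$. The pair $(|v_1|,|v_2|)$ then minimizes $E_\gamma$ among admissible pairs. So it solves \eqref{EL} with $\omega_j\ge0$, and $\omega_j=0$ if $\|v_j\|_2^2<m_j$. If $\omega_j=0$, then $|v_j|$ is a nonnegative superharmonic function on $\R^2$, hence constant, which is impossible. Thus $\omega_j>0$ and the masses are full. The moduli are positive and decay exponentially with all derivatives. Positive decaying solutions of \eqref{EL} are radial about a common point and strictly decreasing \cite{BS}. Equality in $|\nabla|v_j||\le|\nabla v_j|$ makes the phases constant.

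In (iii), the weak limit satisfies $\int G(v)=1\ge\|\nabla v\|_2^2$. By (ii), neither mass nor kinetic energy is lost.
\end{proof}

\begin{lemma}\label{close}
Let $0\le\beta\le\gamma$. Suppose that $v_n\in H^1$ are admissible, $v_n\to v\ne0$ in $L^2$, $\zeta_n\in\R^2$, $\varepsilon_n\to0$, and
\[
(1-\varepsilon_n)\|\nabla(e^{-i\zeta_n\cdot x}v_n)\|_2^2-\int G(v_n)\le\varepsilon_n .
\]
Then $\beta=\gamma$ and $v\in\mathcal Z$.
\end{lemma}

\begin{proof}
By \eqref{GN},
\[
\int G(v_n)\le CK^2+C\|(|v_n|-K)_+\|_2^2\,\|\nabla|v_n|\|_2^2 .
\]
The factor $\|(|v_n|-K)_+\|_2$ is small for large $K$, uniformly in $n$. Hence $e^{-i\zeta_n\cdot x}v_n$ is bounded in $H^1$. Since $v_n\to v\neq0$, the $\zeta_n$ are bounded, say $\zeta_n\to\zeta$. Then $v_n\to v$ in $L^4$ and $E_\beta(e^{-i\zeta\cdot x}v)\le0$. Now apply Lemma \ref{var}(ii).
\end{proof}

Fix a ground state $\Phi$. Put $b_{jj}=a_j$, $b_{12}=b_{21}=\gamma$, $\omega=\operatorname{diag}(\omega_1,\omega_2)$, $\sV=\|x\Phi\|_2^2$ and $\sJ=\|\Phi_1\Phi_2\|_2^2$. Define
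\[
(L_-h)_j=\Big(-\Delta+\omega_j-\sum_kb_{jk}\Phi_k^2\Big)h_j,\qquad (L_+f)_j=(L_-f)_j-2\sum_kb_{jk}\Phi_j\Phi_kf_k .
\]
Direct computation gives
\begin{equation}\label{alg}
L_+\Lambda\Phi=-2\omega\Phi,\quad L_+\partial_i\Phi=0,\quad L_-(x_i\Phi)=-2\partial_i\Phi,\quad L_-(|x|^2\Phi)=-4\Lambda\Phi,
\end{equation}
and $\ip{\Lambda\Phi}{|x|^2\Phi}=-\sV$. For $z=f+ih$ with $f,h$ real, set
\[
L(z)=\ip{L_+f}f+\ip{L_-h}h,\qquad\ell(z)=-2\ip h{\Lambda\Phi}.
\]
We use the orthogonality conditions
\begin{equation}\label{orth}
\ip f{|x|^2\Phi}=\ip f{x_i\Phi}=\ip h{\partial_i\Phi}=\ip{h_j}{\Phi_j}=0,\qquad i,j=1,2 .
\end{equation}
Let $Y\subset L^2$ be the real subspace defined by \eqref{orth} and $\ip{f_j}{\Phi_j}=0$ for $j=1,2$.

\begin{lemma}\label{coer}
For $z\in Y\cap H^1$ we have $L(z)\ge c\|z\|_{H^1}^2$ and $L(z)\ge\ell(z)^2/\sV$. There are finitely many ground states.
\end{lemma}

\begin{proof}
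We have $L_-\ge0$, with kernel spanned by $(\Phi_1,0)$ and $(0,\Phi_2)$. By minimality, $\ip{L_+f}f\ge0$ whenever $\ip{f_j}{\Phi_j}=0$ for both $j$. Since $\ell(z)=\frac12\ip{L_-h}{|x|^2\Phi}$, the Cauchy--Schwarz inequality gives $\ell(z)^2\le\sV L(z)$.

We claim that, under these two constraints, the null vectors of the form $\ip{L_+f}f$ are spanned by $\partial_1\Phi$, $\partial_2\Phi$ and $\Lambda\Phi$. In the first angular mode, $-\Phi'$ is a positive null solution of a cooperative irreducible system, so it spans the kernel. The higher modes are strictly positive.

Now let $f$ be a radial null vector. It solves a linear elliptic system, so it is smooth. With $\varphi_j=f_j/\Phi_j$,
\[
\ip{L_+f}f=\sum_j\int\Phi_j^2|\varphi_j'|^2-2\sum_{j,k}b_{jk}\int\Phi_j^2\Phi_k^2\varphi_j\varphi_k .
\]
Let $\nu_j=m_j^{-1}\Phi_j^2\,dx$ and $A_s=\{|x|>s\}$. The constraints give
\[
\varphi_j=\int_0^\infty\varphi_j'(s)\big(1_{A_s}-\nu_j(A_s)\big)\,ds .
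\]
Let $\nu$ be the probability measure proportional to $\Phi_j^2\Phi_k^2\,dx$. Then $\int\varphi_j\varphi_k\,d\nu=\iint\varphi_j'(s)\varphi_k'(t)K_{jk}(s,t)\,ds\,dt$, where
\[
K_{jk}(s,t)=\operatorname{Cov}_\nu(1_{A_s},1_{A_t})+\big(\nu(A_s)-\nu_j(A_s)\big)\big(\nu(A_t)-\nu_k(A_t)\big).
\]
The covariance is positive. Both differences are negative, because $\Phi_j$ and $\Phi_k$ decrease. So $K_{jk}>0$.

Replace each $\varphi_j'$ by $|\varphi_j'|$. The resulting pair satisfies the constraints. It lies in $H^1$ by the Poincar\'e inequality for $\nu_j$, which is the spectral gap of $L_-$, applied to truncations. The replacement cannot make the form negative, so $\varphi_1'$ and $\varphi_2'$ have one common sign. Hence $\varphi_1(0)+\varphi_2(0)\ne0$ for every nonzero radial null vector, and these vectors span at most a line. This proves the claim.

By \eqref{orth}, $L$ is positive on $(Y\cap H^1)\setminus\{0\}$. It differs from an equivalent squared $H^1$ norm by a compact form, so it is coercive.

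The set of ground states is compact by Lemma \ref{var}(iii). If it accumulated at $\Phi$, small dilations would give zeros $\Phi+z_n$ of $E_\gamma$ with full masses, where $0\ne z_n\to0$ in $H^1$ satisfies \eqref{orth}. Then $\ip{z_{n,j}}{\Phi_j}=O(\|z_n\|_2^2)$ and $0=L(z_n)+o(\|z_n\|_{H^1}^2)$. This contradicts coercivity.
\end{proof}

\section{Estimates for high frequencies}\label{s3}

In this section $u$ is an admissible solution on a compact interval $I$, with $0\le\beta\le\gamma$. Constants depend only on $a_j,m_j$. Let $P_{\le M}$ have symbol $\varphi(\xi/M)$, where $\varphi$ is smooth and radial, $0\le\varphi\le1$, $\varphi=1$ on $B_1$ and $\varphi=0$ outside $B_2$. Write $P_{>M}=1-P_{\le M}$, $u_{\le M}=P_{\le M}u$ and $u_{>M}=P_{>M}u$. By \emph{spectrum} we mean the support of the spatial Fourier transform. Define
\begin{gather*}
\|f\|_I=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^4_{t,x}},\qquad B(f,g)=\sup_{y\in\R^2}\big\||f(t,x)|\,|g(t,x+y)|\big\|_{L^2(I\times\R^2)},\\
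X(M)=X_I(M)=\|u_{>M}\|_I+B(u_{>M},u).
\end{gather*}
Convolving either argument of $B$ with a measure of total variation $C$ multiplies $B$ by at most $C$. Hence $X(M)\lesssim X(N)$ for $M\ge2N$. If $I$ is a union of intervals $I'$, then $X_I(M)^2\lesssim\sum X_{I'}(M)^2$.

The function $w=u_{\le M}$ solves
\[
i\partial_tw+\Delta w+F(w)=\mathcal C,\qquad\mathcal C=F(w)-P_{\le M}F(u).
\]

\begin{lemma}\label{comm}
If $b(t,x)$ is bounded with spectrum in $B_{M/20}$, then
\[
\int_I\Big|\int b\,\bar w\cdot\mathcal C\Big|\,dt+\frac1M\int_I\Big|\int b\,\nabla\bar w\cdot\mathcal C\Big|\,dt\lesssim\|b\|_\infty X(M/20)^2 .
\]
Moreover, $|E_\beta(w(t))-E_\beta(w(t'))|\lesssim M^2X(M/20)^2$ for $t,t'\in I$.
\end{lemma}

\begin{proof}
Write $u=l+r$ with $l=u_{\le M/20}$, and expand in powers of $r$. The part of $\mathcal C$ of degree zero vanishes. The part of degree one is
\[
P_{>M}(F'(l)r)-F'(l)P_{>M}r,
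\]
whose spectrum lies in $|\xi|\ge4M/5$. It is therefore orthogonal to $bl$, $b\nabla l$, $\Delta l$ and $F(l)$.

So every surviving quartic term has at least two factors $r$. All four factors are averages of translates of $r$ or $u$, and each derivative costs a factor $M$. By Cauchy--Schwarz, such a term is bounded by $B(r,u)^2$ times the corresponding power of $M$.

Finally, $\frac d{dt}E_\beta(w)=2\ip{\Delta w+F(w)}{i\mathcal C}$. In the sextic terms we bound two factors of $F(w)$ by $CM$ in $L^\infty$, choosing them so that two factors $r$ remain.
\end{proof}

Fix a real even Schwartz function $\chi$ on $\R$ with spectrum in $[-1,1]$ and $|\chi|\le\chi(0)=1$. Put $\alpha(s)=\int_0^s\chi^2$. This function is odd and bounded, with spectrum in $[-2,2]$.

\begin{lemma}\label{bil}
Let $W=u_{\le N}$, and assume $X(N/20)\le1$ and $K\ge100N$. Let $(i\partial_t+\Delta)v=f$, where $v$ has spectrum in a bounded subset of one of the four half-planes $\pm\xi_i\ge K/4$. Then
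\[
B(v,W)^2\lesssim\frac NK\Big(\|v\|_{L^\infty_tL^2_x}^2+\int_I\int|v||f|\Big).
\]
\end{lemma}

\begin{proof}
Take the half-plane $\xi_1\ge K/4$. Since the hypotheses are unchanged when $v$ is translated, it suffices to estimate $\||v||W|\|_{L^2}$. With $n=N/40$, set
\[
\mathcal I(t)=\iint\alpha(n(x_1-y_1))|v(x)|^2|W(y)|^2\,dx\,dy,\qquad\Psi(x,y)=\chi(n(x_1-y_1))\,v(x)\otimes W(y).
\]
The continuity equations for $v$ and $W$ give
\[
\mathcal I'=2n\Im\iint\bar\Psi\cdot(\partial_{x_1}-\partial_{y_1})\Psi+2\iint\alpha\,\big[\Im(\bar v\cdot f)(x)|W(y)|^2+|v(x)|^2\Im(\bar W\cdot\mathcal C)(y)\big],
\]
where $\mathcal C$ is taken at frequency $N$. On the spectrum of $\Psi$, the symbol of $-i(\partial_{x_1}-\partial_{y_1})$ is at least $K/5$. So the first term is at least $cNK\|\Psi\|_2^2$. By Lemma \ref{comm}, the time integral of the second term is bounded by a constant times the bracket in the statement, and so is $|\mathcal I|$.

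For fixed $x$, the function $\Psi(x,\cdot)$ has spectrum in $B_{3N}$. Bernstein's inequality gives
\[
|v(x)|^2|W(x)|^2=|\Psi(x,x)|^2\lesssim N^2\int|\Psi(x,y)|^2\,dy .
\]
Integrating in $x$ and $t$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop}
There is $C_0$ such that, if $X(N)\le1$, $M\ge C_0N$ and $t_*\in I$, then
\begin{equation}\label{rec}
X(M)\le C_0\|u_{>M}(t_*)\|_2+C_0\big((N/M)^{1/2}+X(N)^2\big)X(M/8).
\end{equation}
Consequently there is $\eta_0>0$ such that $X(N)\le\eta_0$ implies
\begin{equation}\label{decay}
X(M)\lesssim\|u_{>N}(t_*)\|_2+(N/M)^4\qquad\text{for all }M\ge2N,\ t_*\in I .
\end{equation}
\end{proposition}

\begin{proof}
Let $W=u_{\le20N}$ and $r=u_{>M/8}$. Let $D$ be the right side of \eqref{rec} with $C_0$ replaced by $1$. Since $P_{>M}F(u-r)=0$, we have $P_{>M}F(u)=P_{>M}(f_1+f_2)$ with
\[
|f_1|\lesssim|r||W|^2,\qquad|f_2|\lesssim|r|\big(|u-W|^2+|r|^2\big).
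\]
Thus $\|f_1/|W|\|_{L^2}\lesssim X(M/8)$ and $\|f_2\|_{L^{4/3}}\lesssim X(N)^2X(M/8)$.

On $|\xi|\ge M$, write $1$ as a sum of multipliers $P_{K,\nu}$, with $K=2^kM$, $k\ge0$ and $\nu=1,\dots,4$. We choose them with uniformly integrable kernels, each supported in $|\xi|\le4K$ and in one half-plane $\pm\xi_i\ge K/4$. Lemma \ref{bil} with $f=0$, summed over $K$ and $\nu$, gives
\[
\big\||W|\,e^{it\Delta}P_{>M}\phi\big\|_{L^2(I\times\R^2)}\lesssim(N/M)^{1/2}\|\phi\|_2 .
\]
We apply the dual of this estimate to $f_1$, and then the Strichartz estimate. The Christ--Kiselev lemma \cite{CK} allows us to pass to the retarded integral, because $2<4$. We treat $f_2$ by the usual Strichartz estimate. This yields $\|u_{>M}\|_I\lesssim D$.

Next apply Lemma \ref{bil} to $v=P_{K,\nu}u_{>M}$. Averaging over translations,
\[
\int_I\int|v|\,|P_{K,\nu}P_{>M}(f_1+f_2)|\lesssim B(v,W)X(M/8)+D^2 .
\]
Hence $B(v,W)\lesssim(N/K)^{1/2}D+(N/K)X(M/8)\lesssim(N/K)^{1/2}D$. Summing gives $B(u_{>M},W)\lesssim D$. Also $B(u_{>M},u-W)\le\|u_{>M}\|_{L^4}\|u-W\|_{L^4}\lesssim D$. This proves \eqref{rec}.

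If $\eta_0$ is small and $M\ge C_1N$ with $C_1$ large, the coefficient of $X(M/8)$ is at most $8^{-4}$. Iterating \eqref{rec} down to $M\sim C_1N$ gives \eqref{decay}.
\end{proof}

Let $X^\xi_I(M)$ denote the same quantity with the multipliers centered at $\xi$. It equals $X_I(M)$ for a Galilean transform of $u$, so all of the above applies to it. We also have
\begin{equation}\label{recenter}
X_I^\xi(M)\lesssim X_I^{\xi'}(M')\qquad\text{if }2M'+|\xi-\xi'|\le M .
\end{equation}

\section{Scattering below the critical surface}\label{s4}

Let $m_c$ be the supremum of all $m\le m_1+m_2$ such that $S(u)$ is bounded uniformly over $\beta\in[0,\gamma]$ and admissible solutions with $\|u\|_2^2\le m$. By the small data theory, $m_c>0$. We call an admissible solution \emph{critical} if $\beta\le\gamma$, $\|u\|_2^2\le m_c$, and it scatters in neither time direction.

\begin{lemma}\label{PS}
Let $u_n$ be admissible solutions with couplings $\beta_n\to\beta$ in $[0,\gamma]$ and $\limsup\|u_n\|_2^2\le m_c$. Suppose that $S_{(T_n^-,t_n]}(u_n)$ and $S_{[t_n,T_n^+)}(u_n)$ both tend to infinity. Then, along a subsequence and for suitable $g_n\in\mathcal G$, $g_n^{-1}u_n(t_n)$ converges in $L^2$ to the datum of a critical solution with coupling $\beta$.
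\end{lemma}

\begin{proof}
The linear profile decomposition \cite{MV,TVZ} writes a bounded sequence in $L^2(\R^2)$, along a subsequence, as
\[
\sum_{i\le l}g_n^ie^{it_n^i\Delta}\phi^i+r_n^l .
\]
The parameters of different profiles diverge from each other, the squared norms add up asymptotically, and $\lim_l\limsup_n\|e^{it\Delta}r_n^l\|_{L^4}=0$. Apply this to both components of $u_n(t_n)$, and merge two profiles whenever their parameters stay at bounded distance. We obtain $\C^2$-valued profiles for which each of the two masses splits separately. In particular, every profile is admissible.

The rest is the argument of \cite[Proposition 2.1]{TVZ}. Suppose that every profile has total mass below $m_c$. Then the associated nonlinear solutions are global with finite $S$, and all but finitely many are small. Their pairwise products tend to zero in $L^2_{t,x}$. So their sum plus $e^{it\Delta}r_n^l$ is an approximate solution, and stability bounds $S(u_n)$, a contradiction.

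Thus there is a single profile, and the remainder tends to zero in $L^2$. Its time parameters are bounded, since otherwise $S$ would be small on one side of $t_n$. By stability, the limit scatters in neither direction.
\end{proof}

Let $u$ be critical. Divide its forward lifespan into consecutive intervals $I_k=[t_k,t_{k+1}]$, $k\ge1$, with $S_{I_k}(u)=1$. By Lemma \ref{PS}, $u(t_k)=g_kv_k$, where the $v_k$ lie in a compact set of data of critical solutions. Let $\mu_k,\xi_k,x_k$ be the parameters of $g_k$. By stability, the rescaled pieces $u|_{I_k}$ form a precompact family in $C_tL^2\cap L^4$. Hence, with constants now depending on $u$,
\begin{gather}
|I_k|\sim\mu_k^{-2},\qquad\mu_{k+1}\sim\mu_k,\qquad|\xi_{k+1}-\xi_k|\lesssim\mu_k,\label{par}\\
\lim_{A\to\infty}\sup_kX_{I_k}^{\xi_k}(A\mu_k)=0,\qquad\lim_{L\to\infty}\sup_k\|(1-\psi_k)u\|_{I_k}=0 .\label{tail}
\end{gather}
Here $\psi_k(t,x)=\varphi\big(\mu_k(x-x_k-2\xi_k(t-t_k))/L\big)$. A \emph{window} $I$ is a finite union of consecutive $I_k$, and $\mu(I)$ is the sum of the corresponding $\mu_k$.

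\begin{lemma}\label{long}
There is $A\ge1$ such that $X_I^{\xi_k}(A\mu(I))\le\eta_0$ for every window $I$ and every $I_k\subset I$.
\end{lemma}

\begin{proof}
We choose small $\tau$, then small $\varepsilon\le\eta_0$, then large $A$. We prove the bound with $\varepsilon$ in place of $\eta_0$, by induction on the number of intervals in $I$. Put $M=A\mu(I)$ and $\xi=\xi_k$. By \eqref{par}, all centers in $I$ lie within $C\mu(I)\le\tau M/2$ of $\xi$.

For $\sigma\in\{\tau,1/8\}$, split $I$ into $O(1/\sigma)$ windows $I'$, each of which either is a single interval or satisfies $\mu(I')\le\sigma\mu(I)/4$. In both cases $X_{I'}^\xi(\sigma M)\le C\varepsilon$. This follows from \eqref{recenter}, combined with \eqref{tail} in the first case and the induction hypothesis in the second. Hence $X_I^\xi(\sigma M)\le C\sigma^{-1/2}\varepsilon$.

Now use \eqref{rec} with $N=\tau M$ and $t_*=t_k$. Its first term is at most $\varepsilon/2$ by \eqref{tail}, so
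\[
X_I^\xi(M)\le\frac\varepsilon2+C(\tau^{1/2}+\tau^{-1}\varepsilon^2)\varepsilon\le\varepsilon .\qedhere
\]
\end{proof}

\begin{proposition}\label{seq}
If $u$ is critical, then $\beta=\gamma$ and $\inf_td(u(t))=0$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{close} and compactness, there is $\varepsilon>0$ such that
\begin{equation}\label{gap}
(1-\varepsilon)\|\nabla(e^{-i\zeta\cdot x}v)\|_2^2-\int G(v)\ge\varepsilon\mu_k^2
\end{equation}
whenever $t\in I_k$, $\zeta\in\R^2$, and $v\in H^1$ is admissible with $\|v-u(t)\|_2\le\varepsilon$. Let $I=I_1\cup\dots\cup I_n$ and $\bar\mu=\max_{k\le n}\mu_k$. Below, $o(1)$ refers to $n\to\infty$.

\textbf{Case 1: $\mu(I)/\bar\mu$ is bounded along a subsequence.} Rescale so that $\bar\mu=\mu_k=1$. Some $k'\le n$ has $\mu_{k'}\lesssim1/n$. After a Galilean transform, $\xi_{k'}=0$ and $|\xi_k|\lesssim1$. Lemma \ref{long} and \eqref{decay} with $t_*=t_{k'}$ give
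\[
X_I(M/20)\lesssim o(1)+M^{-4}
\]
for each large fixed $M$. By \eqref{tail}, $\|\nabla u_{\le M}(t_{k'})\|_2=o(1)$. Lemma \ref{comm} then gives $E_\beta(u_{\le M}(t_k))\le o(1)+CM^{-6}$. For large $M$ this contradicts \eqref{gap}.

\textbf{Case 2: $\mu(I)/\bar\mu\to\infty$.} We choose large constants $L,R,D,A'$, in this order.

\emph{A slowly varying scale.} Let $\mu(t)$ interpolate the values $\mu(t_k)=\mu_k$ linearly, so that $|\mu'|\lesssim\mu^3$. For $t\in I$ define
\[
\theta(t)=\max_{t'\in I}\ \min\Big\{\mu(t')/D,\ \min_{[t,t']}\mu\Big\}.
\]
Then $\mu/D\le\theta\le\mu$, and $\theta$ is Lipschitz and locally constant where $\theta<\mu$. So $|\theta'|\lesssim\theta^3$ almost everywhere, and $\theta$ varies by a bounded factor on each $I_k$.

The components of $\{\theta>h\}$ are the components of $\{\mu>h\}$ on which $\mu$ somewhere exceeds $Dh$. If such a component has an endpoint in the interior of $I$, then $\mu=h$ there, so $\int\mu^2dt\gtrsim\log D$ over the component. The coarea formula gives
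\begin{equation}\label{TV}
\int_I|\theta'|\,dt\lesssim\frac1{\log D}\int_I\theta\mu^2\,dt,\qquad\text{while}\qquad\int_I\theta\mu^2\,dt\gtrsim\frac{\mu(I)}D .
\end{equation}

\emph{The Morawetz identity.} Assume $\xi_1=0$. Put $M=A'\mu(I)$, $w=u_{\le M}$, $\rho=|w|^2$ and $p=\Im(\bar w\cdot\nabla w)$. By Lemma \ref{long}, \eqref{decay} and \eqref{tail},
\begin{equation}\label{small}
X_I(M/20)\lesssim o(1)+(A/A')^4,\qquad\max_{k\le n}\|u-w\|_{I_k}=o(1).
\end{equation}
The local conservation laws are
\begin{align*}
\partial_t\rho&=-2\nabla\cdot p+2\Im(\bar w\cdot\mathcal C),\\
\partial_tp_j&=-2\sum_i\partial_i\Re(\partial_i\bar w\cdot\partial_jw)+\partial_j\big(\tfrac12\Delta\rho+G(w)\big)+\Re(\bar{\mathcal C}\cdot\partial_jw-\bar w\cdot\partial_j\mathcal C).
\end{align*}
Define
\begin{gather*}
\mathcal M(t)=R\sum_j\iint\alpha\Big(\frac{\theta(x_j-y_j)}R\Big)p_j(x)\rho(y)\,dx\,dy,\qquad\phi_j=\chi^2\Big(\frac{\theta(x_j-y_j)}R\Big),\\
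K_j=\tfrac12|\partial_jw(x)|^2\rho(y)+\tfrac12\rho(x)|\partial_jw(y)|^2-p_j(x)p_j(y)\ge0 .
\end{gather*}
Then
\begin{align*}
\mathcal M'={}&2\theta\sum_j\iint\phi_jK_j-\theta\iint(\phi_1+\phi_2)G(w(x))\rho(y)\\
&+\theta'\sum_j\iint(x_j-y_j)\phi_j\,p_j(x)\rho(y)+O(\theta^3R^{-2})+\mathrm{Err},
\end{align*}
where $\mathrm{Err}$ collects the terms containing $\mathcal C$. The weights have spectrum in $B_{M/20}$, and $\|p\|_1\lesssim M$. So, after one integration by parts, Lemma \ref{comm} and \eqref{small} give
\begin{equation}\label{err}
\int_I|\mathrm{Err}|\,dt\lesssim RM\,X_I(M/20)^2\lesssim R\mu(I)\big(o(1)+A^8A'^{-7}\big).
\end{equation}
Since $\alpha$ is odd, $\mathcal M$ does not change when $p$ is replaced by $p-\xi_k\rho$. Hence, for $t\in I_k$, \eqref{tail} gives
\begin{equation}\label{bdry}
|\mathcal M(t)|\lesssim R\|(\nabla-i\xi_k)w(t)\|_2=o(\mu(I)).
\end{equation}

\emph{The lower bound.} Antisymmetrize the $\theta'$ term in $x,y$, and use
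\[
|p_j(x)\rho(y)-\rho(x)p_j(y)|^2\le2K_j\rho(x)\rho(y).
\]
This bounds that term by $\frac\varepsilon2\theta\sum_j\iint\phi_jK_j+CR^2\theta'^2\theta^{-3}$, and $\theta'^2\theta^{-3}\lesssim|\theta'|$.

Let $t\in I_k$. For $R\gg L$ we have $\phi_j\ge(1-\frac\varepsilon4)\psi_k(x)^2\psi_k(y)^2$. Put $v=\psi_kw$ and $\zeta=\|v\|_2^{-2}\int\psi_k^2p$. Then
\begin{align*}
\sum_j\iint\psi_k(x)^2\psi_k(y)^2K_j&=\|v\|_2^2\int\psi_k^2|\nabla(e^{-i\zeta\cdot x}w)|^2\\
&\ge\|v\|_2^2\big(\|\nabla(e^{-i\zeta\cdot x}v)\|_2^2-C\mu_k^2L^{-2}\big).
\end{align*}
For large $L$ and $n$, the pair $v$ satisfies the hypotheses of \eqref{gap}, and $\|v\|_2^2\ge(1-\frac\varepsilon4)\|w\|_2^2$. Using $\phi_j\le1$ in the potential term, we obtain
\[
\mathcal M'\ge2\theta\|w\|_2^2\Big(\varepsilon\mu_k^2-\frac{C\mu_k^2}{L^2}-\int\big(G(w)-G(v)\big)\Big)-\frac{C\theta\mu^2}{R^2}-CR^2|\theta'|-|\mathrm{Err}| .
\]
By \eqref{tail} and \eqref{small}, $\int_{I_k}\int(G(w)-G(v))$ is as small as we wish when $L$ and $n$ are large, uniformly in $k$. Integrate over $I$ and use \eqref{TV} with $D$ large. This gives
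\[
\frac{c\,\mu(I)}D\le2\sup_I|\mathcal M|+\int_I|\mathrm{Err}|\,dt .
\]
For large $A'$ and $n$, this contradicts \eqref{err} and \eqref{bdry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $m_c<m_1+m_2$, Lemma \ref{PS} produces a critical solution. By Proposition \ref{seq} its masses are $m_1$ and $m_2$, a contradiction. So $m_c=m_1+m_2$, and Lemma \ref{PS} applies to all admissible solutions.

If $S^*(\beta)=\infty$ for some $\beta<\gamma$, the lemma gives a critical solution with that coupling, again contradicting Proposition \ref{seq}. If $\beta>\gamma$, then $E_\beta(\Phi)<0$, and the solution with datum $\Phi$ blows up by the virial identity.
\end{proof}

\section{Dynamics near a ground state}\label{s5}

The tangent vectors to the orbit $\mathcal G\Phi$ are $\Lambda\Phi$, $\partial_i\Phi$, $ix_i\Phi$, $(i\Phi_1,0)$ and $(0,i\Phi_2)$. They pair nondegenerately with the conditions \eqref{orth}. By the implicit function theorem, every $v$ with $d(v)$ small can be written as $v=g(\Phi+z)$, where $z$ satisfies \eqref{orth} and $\|z\|_2\lesssim d(v)$. Since there are finitely many ground states, $\Phi$ and $g$ are unique among decompositions with $z$ small. Moreover $g$ depends smoothly on $v$, because \eqref{orth} involves only Schwartz functions.

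Fix $\Phi$, and let $\widetilde U(t)$ be the linearized flow $\partial_tf=L_-h$, $\partial_th=-L_+f$. Put
\[
Y_0=\operatorname{span}\{\Lambda\Phi,(i\Phi_1,0),(0,i\Phi_2)\}.
\]
The space $Y\oplus Y_0$ is defined by $\ip{f_j}{\Phi_j}=\ip f{x_i\Phi}=\ip h{\partial_i\Phi}=0$. By \eqref{alg}, both $Y\oplus Y_0$ and $Y_0$ are invariant under $\widetilde U$. Projecting along $Y_0$ therefore defines a strongly continuous group $U(t)$ on $Y$. Write $U=U(1)$. For $z\in Y$,
\begin{equation}\label{Xi}
\widetilde U(1)z=Uz+\Xi\Phi,\qquad\Xi=s\Lambda+i\operatorname{diag}(\vartheta_1,\vartheta_2),\qquad s=-2\ell(z)/\sV,
\end{equation}
with $\vartheta_j$ linear in $z$. The value of $s$ holds because $\ell$ is conserved on $Y\oplus Y_0$ and $\frac d{dt}\ip f{|x|^2\Phi}=2\ell$.

Let $\mathcal D(v,w)=\Im\int\bar v\cdot\Lambda w$ and $\mathcal D(v)=\mathcal D(v,v)$. This form is symmetric, $\ell(z)=2\mathcal D(\Phi,z)$, and $\mathcal D(\Xi v,w)=-\mathcal D(v,\Xi w)$. Let $F_2(z)$ and $G_2(z)$ be the parts of $F(\Phi+z)$ and $G(\Phi+z)$ that are quadratic in $z$, at $\beta=\gamma$. Define bounded quadratic forms on $L^2$ and on $Y$, respectively, by
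\begin{align*}
\mathcal H(z)&=\ip{\omega z}z-\ip{\Lambda\Phi}{F_2(z)},\\
\mathcal Q(z)&=2\int_0^1\mathcal H(\widetilde U(t)z)\,dt+2\mathcal D(\Xi\Phi,Uz)+\mathcal D(\Xi\Phi).
\end{align*}

\begin{lemma}\label{HB}
For each $\kappa\in(0,1)$ there are $c>0$ and a compact quadratic form $\mathcal A$ on $Y$ such that
\[
\mathcal Q(z)+\mathcal A(Uz)-\mathcal A(z)\ge2(1-\kappa)\frac{\ell(z)^2}\sV+c\|z\|_2^2\qquad\text{for all }z\in Y .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} By local smoothing, $z\mapsto be^{it\Delta}z$ is compact from $L^2$ to $L^2([0,1]\times\R^2)$ whenever $b$ is bounded and vanishes at infinity. By Duhamel's formula, $\widetilde U(t)-e^{it(\Delta-\omega)}$ is compact between the same spaces. Hence
\[
\mathcal Q_\kappa:=\mathcal Q-2(1-\kappa)\ell^2/\sV
\]
equals $2\ip{\omega z}z$ plus a compact form.

\emph{Step 2: a virial identity.} Let $\mathcal D_R(z)=\Im\int\varphi(x/R)\,\bar z\cdot(x\cdot\nabla z)$. Along an $H^1$ solution of the linearized flow, $\frac d{dt}\mathcal D_R(z)$ is $O(\|z\|_{H^1}^2)$ uniformly in $R$. As $R\to\infty$ it tends to
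\[
2\|\nabla z\|_2^2+2\ip{x\cdot\nabla\Phi}{F_2(z)}=2L(z)-2\mathcal H(z).
\]
Here we used $\Re(\Phi\cdot F_2)=G_2$ and $L(z)=\|\nabla z\|_2^2+\ip{\omega z}z-\int G_2$. Since $L$ is conserved, \eqref{Xi} gives
\begin{equation}\label{linvir}
\mathcal D_R(Uz)-\mathcal D_R(z)\to2L(z)-\mathcal Q(z)\qquad\text{for }z\in Y\cap H^1,
\end{equation}
and the left side is $O(\|z\|_{H^1}^2)$ uniformly in $R$.

\emph{Step 3: duality.} Suppose the lemma fails. In the Banach space of bounded quadratic forms on $Y$, the affine space
\[
\{\mathcal Q_\kappa+\mathcal A\circ U-\mathcal A:\ \mathcal A\text{ compact}\}
\]
then misses the open cone of coercive forms. The Hahn--Banach theorem gives a positive functional $\pi$ with $\pi(\|\cdot\|_2^2)=1$, $\pi(\mathcal Q_\kappa)\le0$, and $\pi(\mathcal A\circ U)=\pi(\mathcal A)$ for all compact $\mathcal A$.

On compact forms, $\pi$ is given by a positive trace class operator $\Gamma=\sum\lambda_n|z_n\rangle\langle z_n|$, with $z_n$ orthonormal and $U\Gamma U^*=\Gamma$. The difference $\pi-\operatorname{tr}(\Gamma\,\cdot)$ is positive and vanishes on compact forms. By Step 1,
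\begin{equation}\label{state}
\pi(\mathcal Q_\kappa)\ge\sum\lambda_n\mathcal Q_\kappa(z_n)+2\min_j\omega_j\,(1-\operatorname{tr}\Gamma).
\end{equation}

The operators $\Sigma_\tau=\tau^{-1}\int_0^\tau U(t)\,dt$ map $Y$ boundedly into $Y\cap H^2$, commute with $U$, and tend strongly to the identity as $\tau\to0$. The invariance of $\Gamma$ gives
\[
\sum\lambda_n\big[\mathcal D_R(U\Sigma_\tau z_n)-\mathcal D_R(\Sigma_\tau z_n)\big]=0 .
\]
Letting $R\to\infty$ with \eqref{linvir}, we find $\sum\lambda_n\mathcal Q(\Sigma_\tau z_n)=2\sum\lambda_nL(\Sigma_\tau z_n)$. By Lemma \ref{coer},
\[
\sum\lambda_n\mathcal Q_\kappa(\Sigma_\tau z_n)\ge c\kappa\sum\lambda_n\|\Sigma_\tau z_n\|_2^2 .
\]
Let $\tau\to0$. Then \eqref{state} gives $\pi(\mathcal Q_\kappa)>0$, a contradiction.
\end{proof}

Extend $\mathcal A$ to $L^2$ by the orthogonal projection onto $Y$, and put $b(z)=\ell(z)+\mathcal A(z)$.

\begin{lemma}\label{step}
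For $0<\kappa\le1/4$ there are $\eta_\kappa,c_\kappa>0$ with the following property. Let $0\le\delta:=\gamma-\beta\le\eta_\kappa$. Let $v$ be an admissible solution with $v(0)=\Phi+z$, where $z$ satisfies \eqref{orth} and $e:=\|z\|_2\le\eta_\kappa$. Then $\|v-e^{i\omega t}\Phi\|_{[0,1]}\lesssim e+\delta$. Moreover $v(1)=e^{i\omega}g(\Phi+z')$, where $z'$ is small and satisfies \eqref{orth}, and
\begin{equation}\label{ric}
b(z')-b(z)\ge2(1-2\kappa)\Big(\frac{b(z)^2}\sV+\delta\sJ\Big)+c_\kappa e^2 .
\end{equation}
If $\delta=0$ and $\|v_j\|_2^2=m_j$ for both $j$, the parameters of $g$ satisfy
\begin{equation}\label{law}
\log\mu=-2b(z)/\sV+O(e^2),\qquad\xi=O(e^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\sum_j\omega_j(m_j-\|v_j\|_2^2)\ge0$ and $\varrho=e^2+\sigma+\delta$. Note that $\sigma\lesssim e$. Below, $o(\cdot)$ refers to $e+\delta\to0$. Write $v(t)=e^{i\omega t}(\Phi+z(t))$. Conservation of the masses gives
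\begin{equation}\label{mass}
2\ip{f_j(t)}{\Phi_j}=-\|z_j(t)\|_2^2-(m_j-\|v_j\|_2^2).
\end{equation}
So $z=y+O(\varrho)$ for some $y\in Y$. By the Strichartz estimates,
\[
\|z(\cdot)\|_{[0,1]}\lesssim e+\delta,\qquad\|z(\cdot)-\widetilde U(\cdot)y\|_{[0,1]}\lesssim\varrho .
\]

We test the equation for $z(t)$ against $i\Lambda\Phi$. We use \eqref{alg}, \eqref{mass} and $\ip{\Lambda\Phi}{(\Phi_1\Phi_2^2,\Phi_1^2\Phi_2)}=\sJ$. The cubic terms are $O(\|z(\cdot)\|_{L^4}^3)$. The result is
\begin{equation}\label{dl}
\ell(z(1))-\ell(z)=2\int_0^1\mathcal H(\widetilde U(t)y)\,dt+2\sigma+2\delta\sJ+o(\varrho).
\end{equation}

Next decompose $\Phi+z(1)=g(\Phi+z')$. Let $\Xi$ be given by \eqref{Xi} for $y$. Then $g=\exp\Xi'$, where the coefficients of the generator $\Xi'$ differ from those of $\Xi$ by $O(\varrho)$. This proves \eqref{law}. It also gives
\[
z'=g^{-1}\big(z(1)-(g\Phi-\Phi)\big)=g^{-1}Uy+O(\varrho)\quad\text{in }L^2 .
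\]
Since $\mathcal A$ is compact and $g$ tends strongly to the identity,
\[
\mathcal A(z')=\mathcal A(Uy)+o(\varrho),\qquad\mathcal A(z)=\mathcal A(y)+o(\varrho).
\]
The functional $\ell$ is given by a Schwartz function, and it vanishes on $\Phi$ and on the tangent space of the orbit. A Taylor expansion of $\ell(g(\Phi+z'))$ in $\Xi'$ therefore gives
\begin{align*}
\ell(z')-\ell(z(1))&=-\ell(\Xi Uy)-\tfrac12\ell(\Xi^2\Phi)+o(\varrho)\\
&=2\mathcal D(\Xi\Phi,Uy)+\mathcal D(\Xi\Phi)+o(\varrho).
\end{align*}
Adding this to \eqref{dl}, we obtain
\[
b(z')-b(z)=\mathcal Q(y)+\mathcal A(Uy)-\mathcal A(y)+2\sigma+2\delta\sJ+o(\varrho).
\]
Finally, $\ell(y)^2=b(z)^2+o(\varrho)$ and $\|y\|_2^2=e^2+o(\varrho)$. Lemma \ref{HB} now gives \eqref{ric}.
\end{proof}

For a solution $u$ near $\mathcal Z$, we iterate this lemma. Given $t_k$, write
\begin{equation}\label{iter}
u(t_k)=g_k(\Phi+z_k),\qquad t_{k+1}=t_k+\mu_k^{-2},\qquad e_k=\|z_k\|_2,\qquad b_k=b(z_k),
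\end{equation}
where $z_k$ satisfies \eqref{orth} and $\mu_k,\xi_k$ are the parameters of $g_k$. By the symmetries of \eqref{nls}, Lemma \ref{step} applies on $I_k=[t_k,t_{k+1}]$ as long as $d(u(t_k))$ is small. The ground state $\Phi$ stays the same, $\mu_{k+1}=\mu_k\mu$ and $\xi_{k+1}=\xi_k+\mu_k\xi$. Also
\begin{equation}\label{Sk}
S_{I_k}(u)=\|\Phi\|_4^4+O(e_k+\delta).
\end{equation}

\begin{proposition}\label{rigid}
There is $\eta_*>0$ with the following property. If $\beta=\gamma$, $u$ is admissible and $d(u(t))\le\eta_*$ on $[t_0,T^+)$, then $u$ is a solitary wave or has the form \eqref{pc}.
\end{proposition}

\begin{proof}
Use \eqref{iter} with $\kappa=1/4$. By \eqref{Sk}, $t_k\to T^+$. By \eqref{ric}, $b_k$ is nondecreasing and bounded, so $\sum e_k^2<\infty$. Hence the masses are full, $b_k\to0$ and $b_k\le0$. The inequality $b_{k+1}-b_k\ge b_k^2/\sV$ gives $|b_k|\lesssim1/k$. Therefore
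\begin{equation}\label{sum}
\sum_{i\ge k}e_i^2\lesssim\frac1k .
\end{equation}
Since $b_k\le0$, \eqref{law} gives
\begin{equation}\label{mono}
\mu_k\lesssim\mu_n\ \text{ and }\ |\xi_k-\xi_n|\lesssim\mu_n\ \text{ for }k\le n,\qquad\mu_{k+1}/\mu_k\to1 .
\end{equation}

\textbf{Case 1: $T^+=\infty$.} Then $\sum\mu_k^{-2}=\infty$, so $\mu_n\le n^{0.55}$ for infinitely many $n$. By \eqref{sum} and \eqref{mono}, we can replace $n$ by an index in $[n/2,n]$ so that
\[
\mu_n\lesssim n^{0.55},\qquad e_n\lesssim1/n .
\]
Fix a large $k_0$. Put $I=[t_{k_0},t_n]$, $N=n^{0.6}$ and $M=n^{0.9}$, and center all multipliers at $\xi_n$.

On $I_k\subset I$, the solution is within $O(e_k)$ of a solitary wave with Schwartz profile. So $X_{I_k}(N)\lesssim e_k+(\mu_k/N)^{20}\lesssim e_k+1/n$. By \eqref{sum}, $X_I(N)\le\eta_0$ if $k_0$ and $n$ are large. Then \eqref{decay} with $t_*=t_n$ gives $X_I(M/20)\lesssim1/n$.

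Let $w$ be $P_{\le M}$ applied to the Galilean transform of $u$ that moves $\xi_n$ to $0$. Lemma \ref{comm} gives
\[
|E_\gamma(w(t_{k_0}))-E_\gamma(w(t_n))|\lesssim M^2/n^2\to0 .
\]
Moreover $E_\gamma(w(t_n))=\mu_n^2E_\gamma(\Phi+\tilde z)$, where $\tilde z=P_{\le M/\mu_n}z_n-P_{>M/\mu_n}\Phi$, and
\[
E_\gamma(\Phi+\tilde z)=-2\ip{\omega\Phi}{\tilde z}+O(\|\tilde z\|_{H^1}^2).
\]
Here $\|\tilde z\|_{H^1}\lesssim Me_n/\mu_n+(\mu_n/M)^{20}$. By \eqref{mass}, $|\ip{\omega\Phi}{\tilde z}|\lesssim e_n^2+(\mu_n/M)^{20}$. Hence $E_\gamma(w(t_n))\to0$, and so $E_\gamma(w(t_{k_0}))\to0$.

Since $|\xi_n|=o(M)$, the truncations of $u(t_{k_0})$ converge to $u(t_{k_0})$ in $L^2$. Lemma \ref{close} with $\zeta_n=\xi_n$ gives $u(t_{k_0})\in\mathcal Z$. Thus $u$ is a solitary wave.

\textbf{Case 2: $T=T^+<\infty$.} The pseudo-conformal transform
\[
\tilde u(\tau,x)=\tau^{-1}e^{i|x|^2/4\tau}u(T-1/\tau,x/\tau)
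\]
is an admissible solution, defined for all large $\tau$. With $t=T-1/\tau$, the function $\tilde u(\tau)$ is a dilate of $e^{i|x|^2/4(T-t)}u(t)$. For $t\in I_k$, this is an element of $\mathcal G$ applied to
\[
e^{i|x|^2/(4\mu_k^2(T-t))}\big(\Phi+O(e_k)\big).
\]
By \eqref{mono}, $\mu_k^2(T-t)\ge\sum_{i>k}\mu_k^2/\mu_i^2\to\infty$. So $d(\tilde u(\tau))\to0$, and $\tilde u$ is a solitary wave by Case 1. This is \eqref{pc}.
\end{proof}

\section{Classification on the critical surface and growth of the scattering norm}\label{s6}

\begin{lemma}\label{near}
For every $\eta>0$ there is $C_\eta$ with the following property. If $u$ is admissible, $0\le\beta\le\gamma$, and both $S_{(T^-,t]}(u)$ and $S_{[t,T^+)}(u)$ are at least $C_\eta$, then $d(u(t))\le\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{PS}, it suffices to show that every critical solution $u$ is a solitary wave. By Proposition \ref{seq}, $\beta=\gamma$ and $d(u(t_n))\to0$ for some times $t_n$. Solutions of the form \eqref{pc} scatter backward, so neither they nor their time reversals are critical. If $d(u(t))\le\eta_*$ for all $t$ near $T^-$, then Proposition \ref{rigid}, applied to $\bar u(-t)$, finishes the proof.

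Otherwise there are $s_n<t_n$ with $d(u(s_n))=\eta_*$ and $d(u(t))\le\eta_*$ on $[s_n,t_n]$. Stability near solitary waves gives $S_{[s_n,t_n]}(u)\to\infty$. By Lemma \ref{PS}, a subsequence of $u(s_n)$ converges modulo $\mathcal G$ to the datum of a critical solution $v$. We have $d(v(0))=\eta_*$ and, by stability, $d(v(t))\le\eta_*$ for all $t\ge0$. Proposition \ref{rigid} makes $v$ a solitary wave, which contradicts $d(v(0))=\eta_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{near}, $d(u(t))\to0$ as $t\to T^+$. Apply Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\delta=\gamma-\beta>0$.

\textbf{Upper bound.} Fix a small $\kappa$, and then $\eta\ll\min(\kappa,\eta_\kappa)$. Let $u$ be admissible with $S(u)>2C_\eta$, and let $\delta$ be small. By Lemma \ref{near}, $d(u(t))\le\eta$ on an interval $[t_-,t_+]$ that carries all but $2C_\eta$ of $S(u)$. Start \eqref{iter} at $t_-$, and continue while $t_k\le t_+$.

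The function
\[
\Theta(b)=\int_0^b\frac{ds}{2(s^2/\sV+\delta\sJ)}
\]
is increasing, and its range has length $\frac\pi2\sqrt{\sV/(\delta\sJ)}$. Let $\Delta_k=2(1-2\kappa)(b_k^2/\sV+\delta\sJ)$. On $[b_k,b_k+\Delta_k]$, the denominator changes by a factor $1+O(\eta+\delta)$. So \eqref{ric} gives $\Theta(b_{k+1})-\Theta(b_k)\ge1-3\kappa$. This bounds the number of steps, and \eqref{Sk} yields
\[
S(u)\le2C_\eta+\frac{\|\Phi\|_4^4+O(\eta+\delta)}{1-3\kappa}\cdot\frac\pi2\sqrt{\frac{\sV}{\delta\sJ}} .
\]
Multiply by $\sqrt\delta$, and let $\delta\to0$ and then $\kappa\to0$.

\textbf{Lower bound.} Take $u(0)=\Phi$. The solution is radial, with energy $E=\delta\sJ$ and variance $V(t)=\sV+4Et^2$. The pair $v(t)=e^{-iEt|x|^2/V(t)}u(t)$ satisfies
\[
E_\gamma(v)\le E_\beta(v)=\frac{E\sV}{V(t)} .
\]
By the uncertainty principle, $\|\nabla v\|_2^2\gtrsim1/V(t)$. So the dilate $\tilde v(t)$ with $\|\nabla\tilde v\|_2=1$ has $E_\gamma(\tilde v)\lesssim\delta$, uniformly in $t$.

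By Lemma \ref{var}(iii), $\tilde v(t)$ is uniformly $o(1)$-close in $H^1$ to a ground state, up to phases, as $\delta\to0$. There are finitely many ground states and $\tilde v$ is continuous in $t$, so this ground state is always $\Phi$. By scale invariance and Fatou's lemma,
\[
\|u(t)\|_4^4\,V(t)=\|\tilde v\|_4^4\|x\tilde v\|_2^2\ge(1-o(1))\|\Phi\|_4^4\,\sV
\]
uniformly in $t$. Therefore
\[
S(u)\ge(1-o(1))\|\Phi\|_4^4\int_\R\frac{\sV\,dt}{\sV+4\delta\sJ t^2}=(1-o(1))\,\frac\pi2\,\|\Phi\|_4^4\sqrt{\frac\sV{\delta\sJ}} .\qedhere
\]
\end{proof}

\end{document}
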